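# Rectangle Queries for Every Permutation Pattern: Detection in Optimal Query Time, and Reporting

Claude

*Autonomous unpublished manuscript*

## Abstract

We view a permutation of length $n$ as a planar point set $P$, and preprocess it to answer questions about the copies of a fixed pattern $\sigma$ inside a query rectangle. Ben-Eliezer and Even (2026) showed that detection is possible with $\tilde O(n)$ preprocessing and $\tilde O(1)$ query time when $|\sigma|=3$. We remove the restriction on $\sigma$ and determine the optimal query time.

1. **Detection for all patterns.** For every fixed $\sigma$, we obtain $O(\log\log n)$ query time with $O(n\log\log n)$ space, or $O(\log^\varepsilon n)$ query time with $O(n)$ space. Preprocessing takes $O(n\log n\log\log n)$ time. The first query time is optimal for near-linear space. Both space–query trade-offs equal the best known for range emptiness, which is the case $|\sigma|=1$.
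2. **Reporting for all patterns.** After $\tilde O(n)$ preprocessing, the $t$ copies of $\sigma$ in a query rectangle can be listed in $\tilde O(1+t)$ time. In particular, all $t$ copies in a permutation can be listed in $\tilde O(n+t)$ time, improving the bound $\tilde O(n(t+1))$.

All our algorithms are deterministic.

## 1 Introduction

A *copy* of a pattern $\sigma:[k]\to[k]$ in a point set is a sequence of $k$ points, ordered from left to right, whose heights have the same relative order as $\sigma$. Permutation Pattern Matching (PPM) asks whether $P=\{(i,\pi(i)):i\in[n]\}$ contains a copy. Guillemot and Marx [GM14] solved it in linear time for every fixed $\sigma$.

We study the preprocessing-query version. The set $P$ is given in advance, and a query is an axis-parallel rectangle $Q$. A *detection* query asks for the bit $\mathbf 1_\sigma(Q)$ indicating whether $P\cap Q$ contains a copy. A *reporting* query asks for all the copies. For $k=1$ these are orthogonal range emptiness and orthogonal range reporting.

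Detection with $\tilde O(n)$ preprocessing and $\tilde O(1)$ query time was obtained for $k=2$ by Ben-Eliezer, Mitrović and Srivastava [BMS26], and for $k=3$ by Ben-Eliezer and Even [BE26]. The second paper also exposes an obstacle. Cutting $Q$ into canonical rectangles produces queries with a separate rectangle for each pattern element, and already for $\sigma=132$ such queries are equivalent to online set disjointness. The length-3 solution avoids them by a case analysis. We know of no comparable result for all patterns of any length $k\ge4$.

### 1.1 Our Contributions

Our main result covers every pattern. Space is measured in words of $\Theta(\log n)$ bits.

**Theorem 1.1 (Detection).** *Let $\sigma$ be any pattern of length $k$, and let $\varepsilon>0$ be a constant. There are deterministic data structures for $\mathbf 1_\sigma(Q)$, built in $2^{O(k^2)}n\log n\log\log n$ time, with*

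- *(a) space $2^{O(k^2)}n+O(n\log\log n)$ and query time $2^{O(k^2)}\log\log n$; or*
- *(b) space $2^{O(k^2)}n$ and query time $2^{O(k^2)}\log\log n+O(\log^\varepsilon n)$.*

The query time in (a) is optimal for every fixed $\sigma$. To see this, replace each point by a copy of $\sigma$ occupying its own $k\times k$ block. A rectangle is nonempty exactly when its scaled version contains $\sigma$, so range emptiness reduces to $\sigma$-detection. With $n\log^{O(1)}n$ space, range emptiness requires $\Omega(\log\log n)$ cell probes, even for permutations ([PT06]; see [CLP11, Section 1.1]).

By the same reduction, improving either trade-off for even one pattern would improve the range emptiness bounds of Chan, Larsen and Pătraşcu [CLP11]. The factor $2^{O(k^2)}$ matches the best known linear-time algorithm for a single PPM instance [GM14, Fox13].

Our second result extends range reporting in the same way. Here $\tilde O$ hides a power of $\log n$ whose exponent may depend on $k$.

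**Theorem 1.2 (Reporting).** *For every fixed pattern $\sigma$, there is a deterministic data structure with $\tilde O(n)$ preprocessing time that, given $Q$, lists all $t$ copies of $\sigma$ in $P\cap Q$ in $\tilde O(1+t)$ time.*

**Corollary 1.3.** *For every fixed pattern $\sigma$, all $t$ copies of $\sigma$ in $P$ can be listed deterministically in $\tilde O(n+t)$ time.*

The general bound recorded in [BE26] is $\tilde O(n(t+1))$, and is randomized. Near-linear listing was known for $k\le5$ [BMS26].

We do not achieve linear space and $O(\log\log n)$ query time simultaneously. To our knowledge this is open already for $k=1$. We also do not optimize the logarithmic factors in Theorem 1.2.

### 1.2 Technical Overview

**Warm-Up: Anchored Rectangles.** Fix a point $o$, and consider all $\sigma$-free rectangles with lower-left corner $o$. Their union may contain $\sigma$. However, it cannot contain a copy of $\sigma$ together with a point above and to the right of the whole copy. So the union avoids a fixed pattern, and the Marcus–Tardos theorem makes it sparse. On sparse sets, the Guillemot–Marx dynamic program can be turned into a data structure.

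Now anchor each query at the center of the smallest dyadic box containing it. Every $\sigma$-free query then lies inside a *single* precomputed sparse set. We never combine separately preprocessed sets, which is where set disjointness arises.

**Reaching Linear Space.** The sets in the warm-up have total size $O(n\log^2n)$. We remove the two logarithms separately.

- We use only a one-dimensional range tree, which leaves bottomless rectangles. We show that any point set has two *vertical reorderings*, both sparse, such that each $\sigma$-free bottomless rectangle appears unchanged in at least one of them (Lemma 3.1).
- We answer detection queries on a sparse permutation using a constant number of *bits* per point (Lemma 3.2).

**Reporting.** A rectangle with $t$ copies consists of part of a precomputed sparse set and $\tilde O(1+t)$ exceptional points. This gives a coarse grid, which we keep coarsening at query time. The grid may become dense, but a dense grid forces many copies of $\sigma$, and these pay for the extra work.

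### 1.3 Related Work

**Twin-width.** Merging rows and columns, and dynamic programming over connected groups of cells, come from [GM14]. Gajarský, Pilipczuk, Przybyszewski and Toruńczyk [GPPT22] answer first-order queries on structures of bounded twin-width with $O(n)$ words and $O(\log\log n)$ time, by following local information through the merges. Compact hierarchies with $O(\log\log n)$ levels appear in [PSZ22] for matrix entries, and in [KO25] for range counting in pattern-avoiding permutations. Lemma 3.2 combines these ideas. Those data structures need the whole input to have bounded twin-width, whereas our $P$ is arbitrary.

**Other tools.** Storing a succinct structure at each range-tree node follows [CLP11]. We use Keszegh's two-coloring theorem for bottomless rectangles [Kes07]; see also [ACC+13]. The sampling proof of Claim 4.4 is classical, and was applied to permutation matrices by Fishelson and Gunby [FG19].

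## 2 Preliminaries

We work on the word RAM, and assume that a memory address fits in a word. Points have integer coordinates, and no two points of a set share a coordinate. We write $p=(x_p,y_p)$. By appending points $(i,i)$, we may assume that $n\ge4$ is a power of two.

### 2.1 Grids and Sparse Point Sets

A *division* of a rectangle partitions each of its two projections into intervals. This defines *columns* and *rows*, together called *strips*, and their intersections, called *cells*. Given a point set $S$, the *degree* of a strip is its number of nonempty cells.

The set $S$ *has an $r$-grid* if some division with $r$ columns and $r$ rows has no empty cell. A $k$-grid yields a copy of every pattern of length $k$. The set $S$ is *$\gamma$-sparse* if every division with $m$ strips has at most $\gamma m$ nonempty cells. A union of a $\gamma$-sparse set and a $\gamma'$-sparse set is $(\gamma+\gamma')$-sparse.

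**Theorem 2.1 ([MT04], with the constant of [Fox13]).** *Let $c_r=3r2^{8r}$. If a $0/1$ matrix has $m$ rows and columns in total and more than $c_rm$ ones, then its rows and its columns can each be partitioned into $r$ intervals so that all $r^2$ blocks contain a one. In particular, a point set with no $r$-grid is $c_r$-sparse.*

**Lemma 2.2 (Merging).** *Every division $\mathcal D_0$ extends to a sequence $\mathcal D_0,\dots,\mathcal D_h$ that ends with a single cell and has the following properties. Let $m_j$ and $E_j$ count the strips and nonempty cells of $\mathcal D_j$.*

1. *$\mathcal D_{j+1}$ is obtained from $\mathcal D_j$ by merging disjoint pairs of adjacent strips, and $m_{j+1}\le\frac78m_j$.*
2. *A newly merged strip has degree at most $16E_j/m_j$, and the degrees of the other strips do not increase.*

*Given the nonempty cells of $\mathcal D_0$, the sequence is computed in $O(\sum_j(m_j+E_j))$ time.*

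*Proof.* Pair up consecutive columns, and likewise consecutive rows. If $m_j\ge3$, this gives at least $m_j/4$ pairs. All degrees sum to $2E_j$, so at most $m_j/8$ pairs have total degree above $16E_j/m_j$. Merge all the other pairs. Merging rows cannot increase the degree of a column, and vice versa. Each round takes linear time using bucket sort. ∎

For a $\gamma$-sparse permutation of length $N$, we start from the finest division. Then $m_j\le2N(7/8)^j$, and all degrees are at most $16\gamma$.

### 2.2 Placements

Fix a point set $S$ and a division. A *placement* is a map $f$ from a nonempty set $A\subseteq[k]$ to nonempty cells. It *uses* the strips containing these cells.

A *realization* of $f$ chooses points $p_i\in S\cap f(i)$, for $i\in A$, such that $p_i$ is left of $p_{i'}$ whenever $i<i'$, and below $p_{i'}$ whenever $\sigma(i)<\sigma(i')$. It is a realization *in $Z$* if all its points lie in $Z$.

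The placement is *consistent* if its cells satisfy the same order conditions weakly, that is, with equal columns and equal rows allowed. Join two indices if their cells share a strip. The restrictions of $f$ to the connected components of this graph are the *components* of $f$, and $f$ is *connected* if it has only one.

Let $F$ be a placement in a coarser division. A *refinement* of $F$ is a placement $f$ with the same domain and with $f(i)\subseteq F(i)$ for all $i$.

**Observation 2.3.** *The realizations of $F$ are partitioned among its consistent refinements. The realizations of a consistent placement are exactly the combinations of one realization of each component. Both statements remain true if each $p_i$ is restricted to a prescribed set.*

Indeed, cells in different components share no strip, so they determine the relative position of their points.

**Codes.** Suppose that all degrees are at most $D$. Take a connected placement using a strip $s$. Its indices can be listed so that each cell lies in $s$ or in a strip of an earlier cell. For each index in turn, record the index, which of these at most $2k$ strips is meant, and the position of the cell among that strip's nonempty cells. We call this record a *code at $s$*.

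There are at most
$$K=(2k^2D+1)^k$$
possible codes. Some may be invalid, and a placement may have several. The *strip graph* has the strips as vertices and the nonempty cells as edges. To decode a code at $s$, we only need the adjacency lists of strips within distance $k$ of $s$.

### 2.3 Range Trees

**Theorem 2.4 (Range successor [NN12, Zho16, BP16, GHN20]).** *The leftmost, rightmost, lowest and highest points of $P\cap Q$ can be found in $O(\log\log n)$ time using $O(n\log\log n)$ words, or in $O(\log^\varepsilon n)$ time using $O(n)$ words. Both structures can be built in $O(n\log n)$ worst-case time.*

We also use two standard tools.

- Bit vectors support rank and select in constant time with a linear number of bits [Cla96]. All our bit vectors share the required lookup tables.
- Predecessor search among $O(n)$ keys of $O(\log n)$ bits takes $O(\log\log n)$ time and linear space, after deterministic $O(n\log n)$ preprocessing [Wil83, HMP01].

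Let $T_y$ be the complete binary tree on the $y$-coordinates, and let $P_v$ be the set of points in the slab of node $v$. For $p\in P_v$, let $\operatorname{rank}_v(p)$ be the position of $p$ in $P_v$ from left to right.

**Lemma 2.5.** *Using $O(n)$ words, built in $O(n\log n)$ time, we can compute $\operatorname{rank}_v(p)$ for any $v$ and $p\in P_v$ in $O(\log\log n)$ time.*

*Proof.* At each node, store a bit vector saying which child receives each point. A rank at a node then gives the rank at the child in constant time.

Let $\lambda=\log n$, and call a node *special* if its depth is divisible by $\lceil\log\lambda\rceil$. At each special node $u$, sample the points of ranks $1,\lambda+1,2\lambda+1,\dots$. Store the $O(n)$ sampled pairs $(u,x_p)$, with their ranks, in one lexicographic predecessor structure. Also store $(\operatorname{rank}_u(p)-1)\bmod\lambda$ for each $p\in P_u$, indexed by the depth of $u$ and by $y_p$. These remainders occupy $O(n\log n)$ bits in total.

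A predecessor search and a stored remainder give the rank at the nearest special ancestor of $v$. From there we descend $O(\log\log n)$ levels. ∎

## 3 Single-Rectangle Detection for All Patterns

In this section we prove Theorem 1.1. We state two lemmas, derive the theorem from them, and then prove the lemmas.

A *window* of a point set $S$ is a set of the form $S\cap([a,b]\times(-\infty,d])$.

**Lemma 3.1 (Reordering).** *For every set $S$ of $N\le n$ points, there are disjoint sets $M_1,M_2\subseteq S$ and bijections $\rho_1,\rho_2:S\to[N]$ with the following properties.*

1. *Every window that meets both $M_1$ and $M_2$ contains $\sigma$.*
2. *For $j=1,2$, the set $\{(x_p,\rho_j(p)):p\in S\}$ has no $(8k+9)$-grid.*
3. *Let $q\in S$ and $a\le x_q\le b$, and put*
$$W=\{p\in S:a\le x_p\le b,\ y_p\le y_q\},\qquad W_j=\{p\in S:a\le x_p\le b,\ \rho_j(p)\le\rho_j(q)\}.$$
*Then $W$ meets $M_j$ if and only if $W_j$ does. If they do not, then $W_j=W$ and $\rho_j$ orders $W$ from bottom to top.*

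*Given $S$ sorted by each coordinate, these objects are computed using $2N$ detection queries on windows of $S$ and $O(N\log\log n)$ additional time.*

**Lemma 3.2 (Compact detection).** *Let $\Pi\subseteq[N]^2$ be a permutation with no $r$-grid, where $2\le N\le n$ and $r=O(k)$. Let $Z\subseteq\Pi$. In $2^{O(k^2)}N$ time we can build a structure of $2^{O(k^2)}N$ bits and $O(\log N)$ words that supports each of the following in $2^{O(k^2)}\log\log n$ time:*

- *given $x$, return $\Pi(x)$;*
- *given a rectangle $Q$, decide whether $Z\cap Q$ is empty and whether it contains $\sigma$.*

*Proof of Theorem 1.1 using Lemmas 3.1 and 3.2.*

**Data Structure.** We store the structures of Theorem 2.4 and Lemma 2.5. Let $v$ be an internal node of $T_y$, and let $S^-$ and $S^+$ be the point sets of its lower and upper children.

Apply Lemma 3.1 to $S^+$, obtaining $M_j^+$ and $\rho_j^+$. Apply it also to $S^-$ turned upside down, with $\sigma$ turned upside down, obtaining $M_i^-$ and $\rho_i^-$. For $i,j\in\{1,2\}$, define a permutation $\Pi_v^{ij}$ by
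$$
\Pi_v^{ij}(\operatorname{rank}_v(p))=
\begin{cases}
|S^-|+1-\rho_i^-(p),&p\in S^-,\\
|S^-|+\rho_j^+(p),&p\in S^+.
\end{cases}
$$
Call the images of the points of $M_i^-\cup M_j^+$ *flagged*.

This permutation has no $(16k+19)$-grid. The line between its two halves cuts at most one row of such a grid. One half would therefore contain $8k+9$ rows, contrary to property 2.

We build Lemma 3.2 twice on each $\Pi_v^{ij}$: once with $Z=\Pi_v^{ij}$, and once with $Z$ the set of flagged points. The sets $M$ and the maps $\rho$ are then discarded.

**Queries.** Find the leftmost, rightmost, lowest and highest points $p_L,p_R,p_B,p_T$ of $P\cap Q$. If $Q$ has at most one point, the answer is immediate. Otherwise, let $v$ be the lowest common ancestor of the leaves of $p_B$ and $p_T$. Then $P\cap Q\subseteq P_v$, with $p_B\in S^-$ and $p_T\in S^+$.

Compute the ranks $r_L,r_R,r_B,r_T$ of the four points in $P_v$. For each pair $(i,j)$, form the rectangle
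$$Q^{ij}=[r_L,r_R]\times[\Pi_v^{ij}(r_B),\Pi_v^{ij}(r_T)].$$
If some $Q^{ij}$ contains no flagged point of $\Pi_v^{ij}$, return whether $\Pi_v^{ij}\cap Q^{ij}$ contains $\sigma$. Otherwise return $1$.

**Correctness.** The set $W^+=S^+\cap Q$ is a window of $S^+$ with top point $p_T$. Symmetrically, $W^-=S^-\cap Q$ is a window of the inverted $S^-$, determined by $p_B$. In the notation of property 3, the set $\Pi_v^{ij}\cap Q^{ij}$ is the image of $W_i^-\cup W_j^+$.

Suppose that this set has no flagged point. By property 3, it is the image of $P\cap Q$, with both coordinate orders preserved. So the answer is correct.

Suppose instead that all four rectangles contain flagged points. If $W^-$ missed some $M_i^-$ and $W^+$ missed some $M_j^+$, then $Q^{ij}$ would have no flagged point, by property 3. Hence $W^-$ meets both $M_1^-$ and $M_2^-$, or $W^+$ meets both $M_1^+$ and $M_2^+$. By property 1, $P\cap Q$ contains $\sigma$.

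**Space and Query Time.** We have $\sum_v|P_v|=O(n\log n)$ and $\sum_v\log|P_v|=O(n)$. Thus everything except the range successor structure fits in $2^{O(k^2)}n$ words. A query takes four range successor queries and $2^{O(k^2)}\log\log n$ further time. The two options of Theorem 2.4 give (a) and (b).

**Preprocessing.** We process $T_y$ from the leaves upward. At node $v$, Lemma 3.1 asks detection queries inside the slab of a child of $v$. The query algorithm answers these using only structures in that child's subtree, which have already been built.

During preprocessing we use the faster option of Theorem 2.4, and for (b) we discard it afterwards. Node $v$ then costs $2^{O(k^2)}|P_v|\log\log n$ time. Summing over $v$ gives the claimed bound. ∎

### 3.1 Reordering a Point Set

*Proof of Lemma 3.1.* We select some points as marks, split the marks into $M_1$ and $M_2$, and build $\rho_j$ from $M_j$.

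**Marks.** Sweep $S$ from bottom to top. When the sweep reaches $q$, let $\alpha$ and $\beta$ be the $x$-coordinates of the nearest earlier marks to its left and right, using $-\infty$ or $+\infty$ if there is none. Make $q$ a *mark* if both windows
$$S\cap\big((\alpha,x_q)\times(-\infty,y_q)\big)\quad\text{and}\quad S\cap\big((x_q,\beta)\times(-\infty,y_q)\big)$$
contain $\sigma$.

*A window with two marks contains $\sigma$.* Let $q$ be the higher of the two. Of the two windows tested for $q$, the one facing the other mark lies inside the given window. This proves property 1 for any partition of the marks into $M_1$ and $M_2$.

*A window with no mark has no $(2k+1)$-grid.* Suppose that it has one, and take a point $q$ in the middle cell of the top row. The window has a $k$-grid below and to the left of $q$, and another below and to the right. Since the window has no mark, its $x$-range lies inside $(\alpha,\beta)$. Both tests for $q$ therefore succeed, so $q$ is a mark, a contradiction.

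**Colors.** We two-color the marks so that every window with at least four marks has both colors, as in [Kes07]. Insert the marks, from bottom to top, into a list ordered by $x$. We maintain two invariants: the colored marks alternate in color, and no two uncolored marks are adjacent.

A new mark is initially uncolored, and has at most one uncolored neighbor. If it has one, give the two marks different colors, in the order that preserves alternation. At the end, color the remaining marks arbitrarily.

The marks of a window are consecutive in the list when the sweep reaches the top of the window. Among any four consecutive marks at least two are already colored, and alternation gives both colors.

Let $M_1$ and $M_2$ be the color classes. We obtain:

> (∗) A window that misses $M_j$ has no $(8k+7)$-grid.

Indeed, such a window has at most three marks. Deleting the grid columns that contain them leaves at least $8k+4$ columns, in at most four runs. One run has at least $2k+1$ columns, and gives a window with no mark and a $(2k+1)$-grid.

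**The Order $\rho_j$.** Sweep upward again, maintaining a collection of open $x$-intervals. Initially there is one interval, the whole line. Append each point to the list of the current interval containing its $x$-coordinate. If the point belongs to $M_j$, then replace that interval by two children, its parts to the left and right of the point.

This produces a binary tree. Concatenate its lists in preorder: first a node, then its left subtree, then its right subtree. Let $\rho_j(p)$ be the position of $p$ in the result.

For a node $u$, let $I_u$ be its interval. Let $m_u$ be the point that splits it, and let $h_u$ be the height of $m_u$. For a leaf there is no such point, and we put $h_u=+\infty$. Define
$$C_u=S\cap(I_u\times(-\infty,h_u]).$$
Among the points with $x$-coordinate in $I_u$, those of $C_u$ are listed at $u$ or its ancestors. The others are listed at proper descendants of $u$. The points that split proper ancestors of $u$ lie outside $I_u$. Therefore:

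> (∗∗) Among the points with $x$-coordinate in $I_u$, the order $\rho_j$ lists $C_u$ first, from bottom to top. The only possible point of $M_j$ in $C_u$ is $m_u$.

**Property 3.** Let $u$ be the deepest node with $[a,b]\subseteq I_u$.

If $y_q<h_u$, then $W\subseteq C_u$ and $W$ misses $M_j$. By (∗∗), we have $W_j=W$, and $\rho_j$ orders this set from bottom to top.

If $y_q\ge h_u$, then $u$ is not a leaf, and the choice of $u$ implies that $m_u$ has its $x$-coordinate in $[a,b]$. Thus $m_u\in W$. By (∗∗) we have $\rho_j(m_u)\le\rho_j(q)$, so also $m_u\in W_j$.

**Property 2.** Suppose that the reordered set has an $R$-grid, where $R=8k+9$. Choose $z$ in the top-left cell, and choose $q$ in the rightmost cell of the second row from the top. Let $u$ be the node whose list contains $q$.

A node that follows $u$ in preorder is either a descendant of $u$ or has its interval to the right of $I_u$. The point $z$ is listed after $q$ but lies to its left, so $x_z\in I_u$. Hence columns $2,\dots,R-1$ of the grid lie over $I_u$.

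The points in these columns and in the lowest $R-2$ rows precede $q$ in $\rho_j$. By (∗∗), they lie below $q$, and $\rho_j$ agrees with their original vertical order. So the window $S\cap(I_u\times(-\infty,y_q))$ has an $(8k+7)$-grid. It misses $M_j$ by (∗∗), which contradicts (∗).

**Running Time.** Each sweep makes $O(N)$ insertions and predecessor searches on the $x$-ranks of $S$. A van Emde Boas tree performs each in $O(\log\log n)$ time. The first sweep also asks two detection queries per point. ∎

### 3.2 Detection in Permutations with No Large Grid

*Proof of Lemma 3.2.* Apply Lemma 2.2 to the finest division of $\Pi$. All degrees are at most $D=16c_r=2^{O(k)}$, so the number of codes is $K=2^{O(k^2)}$.

**Levels.** We keep only the divisions $\mathcal D_{j_0},\dots,\mathcal D_{j_L}$, where
$$j_0=0,\qquad j_{\ell+1}=\min\Big\{h,\ j_\ell+1+\Big\lfloor\frac{j_\ell}{8k+32}\Big\rfloor\Big\},\qquad j_L=h.$$
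We call $\mathcal D_{j_\ell}$ *level $\ell$*. Since $h=O(\log N)$, we have both $L=O(\log N)$ and $L=O(k\log\log n)$.

A strip of level $\ell+1$ is the union of at most $B_\ell=2^{j_{\ell+1}-j_\ell}$ strips of level $\ell$, its *children*. Level $\ell$ has $n_\ell\le2N(7/8)^{j_\ell}$ strips. Since $B_\ell^{k+4}\le2^{k+4}2^{j_\ell/8}$ and $\frac78\cdot2^{1/8}<1$, we have
$$\sum_{\ell<L}n_\ell B_\ell^{k+4}=O(2^kN).\tag{1}$$

**Navigation.** Number the columns of each level from left to right, and the rows from bottom to top. Bit vectors marking first children let us move between parents and children in constant time.

If $s$ and $s'$ are adjacent in the strip graph of level $\ell<L$, then their parents are adjacent at level $\ell+1$. We can therefore store a neighbor $s'$ of $s$ as two numbers:

- the position of the parent of $s'$ in the adjacency list of the parent of $s$;
- the position of $s'$ among its siblings.

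A fixed-size record of $O(D\log(DB_\ell))$ bits per strip suffices. By (1), these records occupy $2^{O(k)}N$ bits.

Given a coordinate, we first find the strip $s_\ell$ containing it at every level. We then work from level $L$ downward, recovering the adjacency lists of all strips within distance $k$ of $s_\ell$. This is possible because their parents are within distance $k$ of $s_{\ell+1}$. It takes $D^{O(k)}$ time per level, and lets us decode every code at $s_\ell$. At level $0$, the unique neighbor of column $x$ is row $\Pi(x)$.

**Views.** Number the sides of a query $Q$ by $e=1,\dots,4$. Let $s_\ell^e$ be the level-$\ell$ strip containing side $e$; it is a column for a vertical side and a row for a horizontal side. These are the *boundary strips*.

A placement that uses no boundary strip is *quiet*. Each of its cells is either inside $Q$ or disjoint from $Q$. So a quiet placement is realizable in $Z\cap Q$ exactly when all its cells are inside $Q$ and it is realizable in $Z$.

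Let $F$ be a connected placement of level $\ell+1$. The *view* of $Q$ from $F$ records the following for each side $e$.

- If $F$ uses $s_{\ell+1}^e$, it records which strip of $F$ this is, and which of its children is $s_\ell^e$.
- Otherwise, it records how many of the parallel strips used by $F$ precede $s_{\ell+1}^e$.

There are at most $(kB_\ell+k+1)^4$ views. For each child of a strip used by $F$, the view determines whether it precedes, equals or follows each parallel boundary strip of level $\ell$.

**Tables.** Take a strip $s$ of level $\ell+1$, a code $\kappa$ at $s$ describing a placement $F$, a view $V$, and values $\kappa_1,\dots,\kappa_4$, each a code or the symbol $\bot$. We store a bit
$$T_\ell[s,\kappa,V,\kappa_1,\dots,\kappa_4].$$
It equals $1$ exactly when $F$ has a consistent level-$\ell$ refinement $f$ such that:

1. for each $e$, if a component of $f$ uses $s_\ell^e$, then $\kappa_e$ is a code at $s_\ell^e$ for that component, and otherwise $\kappa_e=\bot$;
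2. every quiet component of $f$ has all its cells inside $Q$ and is realizable in $Z$.

At most one component can use a given strip. Both conditions depend on $Q$ only through $V$, so the bit is well defined. Entries with an invalid $\kappa$ or an impossible view are set to $0$.

By (1), the tables occupy $2^{O(k^2)}N$ bits. We also store $Z$ as a bit vector, and $O(1)$ words of offsets and parameters per level.

**Queries.** Let $\operatorname{val}_\ell(e,\kappa)$ be $1$ if $\kappa$ is a valid code at $s_\ell^e$ whose placement is realizable in $Z\cap Q$, and $0$ otherwise. Put $\operatorname{val}_\ell(e,\bot)=1$.

At level $0$, a connected placement maps all its indices to a single point. It is realizable in $Z\cap Q$ exactly when it has one index and that point belongs to $Z\cap Q$.

For a valid code $\kappa$ at $s_{\ell+1}^e$, let $V$ be the view of $Q$ from its placement. Observation 2.3 and the definition of the tables give
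$$
\operatorname{val}_{\ell+1}(e,\kappa)=\bigvee_{\kappa_1,\dots,\kappa_4}\Big(T_\ell[s_{\ell+1}^e,\kappa,V,\kappa_1,\dots,\kappa_4]\ \wedge\ \bigwedge_{e'=1}^4\operatorname{val}_\ell(e',\kappa_{e'})\Big).
$$
Evaluating all these values takes $2^{O(k^2)}$ time per level.

Level $L$ has a single cell, and its two strips are boundary strips. The placement with domain $[k]$ tells us whether $Z\cap Q$ contains $\sigma$. The placement with domain $\{1\}$ tells us whether $Z\cap Q$ is nonempty.

**Preprocessing.** A placement of level $\ell+1$ has at most $(B_\ell D)^k$ refinements. By trying all of them and applying Observation 2.3, we first determine, level by level, which connected placements are realizable in $Z$. We then fill each table entry by trying all refinements again. This costs $2^{O(k^2)}B_\ell^{k+4}$ time per strip of level $\ell+1$. By (1), the total is $2^{O(k^2)}N$. ∎

## 4 Single-Rectangle Reporting

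This section proves Theorem 1.2, and so Corollary 1.3. Throughout, $k$ is a constant. We use three lemmas. An enumeration has *delay* $\tau$ if it always produces its next output, or stops, within $\tau$ time.

**Lemma 4.1 (Listing from a division).** *Let $Y$ be a point set with $t$ copies of $\sigma$. Suppose that we are given a division of a rectangle containing $Y$, together with its nonempty cells, and that it has $m$ strips, each of degree $\tilde O(1)$. Suppose also that the realizations of any connected placement can be enumerated with $\tilde O(1)$ delay. Then all copies of $\sigma$ in $Y$ can be listed in $\tilde O(m+t)$ time.*

**Lemma 4.2 (Sparse cover).** *For some integer $\gamma=O(\log n)$, we can construct in $\tilde O(n)$ time a family of $\gamma$-sparse subsets of $P$, of total size $\tilde O(n)$, and a data structure with the following guarantee. Given a rectangle $Q$ with $t$ copies of $\sigma$, it finds in $\tilde O(1+t)$ time a pointer to a member $S$ of the family and a set $X$ of $\tilde O(1+t)$ points, such that $P\cap Q$ is the disjoint union of $X$ and $S\cap Q$.*

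**Lemma 4.3 (Multi-rectangle queries on sparse sets).** *An $\tilde O(1)$-sparse set $S$ can be preprocessed in $\tilde O(|S|)$ time for the following query. Given a nonempty $A\subseteq[k]$ and rectangles $(R_i)_{i\in A}$, enumerate with $\tilde O(1)$ delay all tuples $(p_i)_{i\in A}$ with $p_i\in S\cap R_i$ that are ordered as $\sigma$ prescribes on $A$.*

*Proof of Theorem 1.2 using Lemmas 4.1–4.3.*

**Preprocessing.** Build the structures of Theorem 2.4 and Lemma 4.2. Apply Lemma 4.3 to every member of the family.

**Queries.** Given $Q$, find $S$ and $X$. Divide $Q$ so that each point of $X$ has its own column and its own row, each of width one. This takes $m_0\le4|X|+2$ strips. These special strips have degree one, and all other strips contain only points of $S$.

We now reduce all degrees to at most $8\gamma$. While some strip has larger degree, split it into two parallel strips so that the first has degree exactly $4\gamma$. Such a cut exists because moving the cut by one unit adds at most one point. The second part then has degree greater than $4\gamma$.

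Splitting a strip never decreases the degree of a perpendicular strip. So after $j$ splits, at least $j$ strips have degree at least $4\gamma$. Sparsity of $S$ gives
$$4\gamma j\le2\gamma(m_0+j),$$
and hence $j\le m_0$.

Each split takes $\tilde O(1)$ time. Range successor queries list the first $8\gamma+1$ nonempty cells of a strip, and binary search finds the cut. Afterwards we recheck only the two parts and the $4\gamma$ perpendicular strips whose cell in the first part is nonempty. No other degree can have changed.

The final division has $\tilde O(1+t)$ strips. A connected placement either maps all its indices to one point of $X$, which is a trivial case, or uses only cells whose points belong to $S$. In the second case Lemma 4.3 enumerates its realizations. Lemma 4.1 now lists all copies in $\tilde O(1+t)$ time. ∎

### 4.1 Listing from a Division

We first bound the density of a division in terms of the number of copies.

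**Claim 4.4.** *If $Y$ has $t$ copies of $\sigma$, then a division with $m$ strips has at most $2c_km\cdot\max\{1,(t/m)^{1/(2k-1)}\}$ nonempty cells.*

*Proof.* Regard the division as a $0/1$ matrix with $E$ ones, and assume that $E>2c_km$. An *occurrence* is a set of $k$ ones, in distinct rows and columns, ordered like $\sigma$. Distinct occurrences give distinct copies in $Y$, so there are at most $t$ occurrences.

Any matrix with $m'$ rows and columns in total and $E'$ ones has at least $E'-c_km'$ occurrences. To see this, erase a one from each occurrence and apply Theorem 2.1 to what remains.

Keep each strip independently with probability $p=2c_km/E$. Taking expectations gives
$$p^{2k}t\ge p^2E-c_kpm=c_kpm.$$
Thus $1/p\le(t/m)^{1/(2k-1)}$, as required. ∎

*Proof of Lemma 4.1.* Apply Lemma 2.2 to the given division; this does not require knowing $t$. The numbers $m_j$ decrease, so by Claim 4.4 the maximum degree of $\mathcal D_j$ is
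$$D_j\le\tilde O(1)+O\big((t/m_j)^{1/(2k-1)}\big).$$
Counting codes, the number of connected placements of $\mathcal D_j$ is
$$O(m_jD_j^k)=\tilde O\big(m_j+m_j(t/m_j)^{k/(2k-1)}\big)=\tilde O(m+t).$$

Each placement has at most $4^k$ refinements in the previous division. Starting with the given enumeration procedure on $\mathcal D_0$, Observation 2.3 therefore determines which connected placements are realizable in all $O(\log n)$ divisions. We store the answers in search trees. This takes $\tilde O(m+t)$ time, after which any placement can be tested for realizability in $\tilde O(1)$ time.

Now start from the placement with domain $[k]$ in the last division, and recursively visit all realizable refinements. Distinct placements visited in one division have disjoint nonempty sets of realizations. So we visit at most $t$ of them per division. At $\mathcal D_0$, we output all combinations of realizations of the components. Every copy is output exactly once. ∎

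Applied to the finest division in rank space, Lemma 4.1 lists the copies in any set $Y$ in $\tilde O(|Y|+t)$ time. We may abort this algorithm once it exceeds its time bound for $t=\theta$. This gives a **threshold test**: in $\tilde O(|Y|+\theta)$ time, we decide whether $Y$ has at most $\theta$ copies, and list them if so.

### 4.2 Sparse Covers

*Proof of Lemma 4.2.* A *box* is a product of two dyadic intervals, each of length at least two, that contains a point of $P$. Every point lies in $O(\log^2n)$ boxes. We construct one sparse set for every box and every threshold $\theta\in\{1,2,4,\dots,n\}$. The family also includes the empty set.

Call a rectangle *light* if it contains at most $\theta$ points or at most $\theta$ copies of $\sigma$. Subrectangles of light rectangles are light.

If a light rectangle has at most $\theta$ points, declare all of them *exceptional*. Otherwise, declare exceptional the points that belong to a copy inside it. In both cases there are at most $k\theta$ exceptional points, and the remaining points of the rectangle avoid $\sigma$.

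**Preprocessing.** Split the box into four quadrants at its center. We describe the upper-right quadrant; the others are handled by reflecting both the points and the pattern.

Process a rectangle $U=I\times J$, initially the quadrant, as follows. If $U$ has no point, stop. If $|I|=1$, then $U$ is light; make it a *piece* and stop. Otherwise:

1. Split $I$ into its left and right halves $I_1$ and $I_2$.
2. Let $J_1$ be the longest initial segment of $J$, possibly empty, for which $I_1\times J_1$ is light. Put $J_2=J\setminus J_1$.
3. Make $I_1\times J_1$ a piece, and store its exceptional points.
4. Recurse on $I_1\times J_2$ and $I_2\times J_1$. Discard $I_2\times J_2$.

We find $J_1$ by binary search. The threshold test is needed only for rectangles with more than $\theta$ points, so processing $U$ takes $\tilde O(|P\cap U|)$ time. The recursion has depth $O(\log n)$, and rectangles at the same depth are disjoint. Summing over all boxes and thresholds gives $\tilde O(n)$ time.

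The set $S$ for this box and threshold consists of the non-exceptional points of all pieces in the four quadrants.

**Sparsity.** Fix the upper-right quadrant and one recursion depth. The pieces at this depth form a decreasing chain: of any two, one lies entirely above and to the left of the other.

Suppose that their non-exceptional points have a $(k+2)$-grid. A point in its bottom-left cell and a point in its top-right cell form an increasing pair, so they lie in the same piece. That piece contains the inner $k$-grid. Its non-exceptional points then contain $\sigma$, a contradiction.

Thus $S$ is a union of at most $4(\log n+1)$ sets with no $(k+2)$-grid. By Theorem 2.1, it is $\gamma$-sparse for $\gamma=4(\log n+1)c_{k+2}$.

**Queries.** If $Q$ has width or height one, return $X=P\cap Q$ and $S=\emptyset$. Otherwise, take the smallest dyadic intervals containing the two projections of $Q$. If their product has no point, return two empty sets. If it is a box, then $Q$ meets each quadrant in a rectangle anchored at the center.

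For a given $\theta$, we descend through the recursion in each quadrant. In the upper-right quadrant, we maintain that $Q\cap U$ contains the lower-left corner of the current rectangle $U$. We add to $X$ the exceptional points of the current piece that lie in $Q$. If $U$ was split, there are two cases.

- If $Q$ meets $I_2\times J_2$, then $Q$ contains $I_1\times(J_1\cup\{\min J_2\})$. This rectangle is not light, so $t>\theta$. We declare failure.
- Otherwise, $Q$ meets at most one of $I_1\times J_2$ and $I_2\times J_1$. We continue in that one, if there is one.

The descent takes $\tilde O(\theta)$ time. If it does not fail, the visited pieces cover $P\cap Q$. Then $P\cap Q$ is the disjoint union of $X$ and $S\cap Q$, and $|X|=O(\theta\log n)$.

Try $\theta=1,2,4,\dots$ until there is no failure. For $\theta=n$ every rectangle is light, so the process ends. A failure at $\theta/2$ implies $t>\theta/2$, so the final threshold is at most $\max\{1,2t\}$. ∎

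### 4.3 Multi-Rectangle Queries on Sparse Sets

*Proof of Lemma 4.3.*

**Preprocessing.** Pass to the rank space of $S$, translating query coordinates by binary search. Apply Lemma 2.2 to the finest division. All degrees are $\tilde O(1)$, so there are $\tilde O(|S|)$ connected placements in total. Using Observation 2.3, determine which of them are realizable in $S$.

**Detection.** Call a strip a boundary strip if it contains a parallel side of one of the rectangles $R_i$. Each division has at most $4k$ boundary strips. We must decide which placements with domain contained in $A$ have a realization with $p_i\in R_i$ for all their indices.

A connected placement $f$ that uses no boundary strip has such a realization exactly when it is realizable in $S$ and $f(i)\subseteq R_i$ for all its indices. Only $\tilde O(1)$ connected placements per division use a boundary strip. We evaluate these directly in the finest division, and by Observation 2.3 in each later division. In the last division, the placement with domain $A$ gives the answer. The total time is $\tilde O(1)$.

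**Enumeration.** If the answer is positive and some $R_i$ has width greater than one, halve its $x$-range. Recurse on each half for which the answer remains positive. The recursion has depth $O(k\log n)$, and every leaf determines exactly one tuple. Hence the delay is $\tilde O(1)$. ∎
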